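\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\lin}{lin}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lien}{\mathfrak{n}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\liec}{\mathfrak{c}}
\newcommand{\liem}{\mathfrak{m}}

\begin{document}

\title[Simply transitive NIL-affine actions by linear algebra]{Simply transitive NIL-affine actions\\ by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Burde, Dekimpe and Deschamps decides, in terms of Lie algebras, whether an
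affine action of one connected and simply connected nilpotent Lie group on another is
simply transitive. We give a short proof of this theorem which makes no use of algebraic
groups.

One implication comes from Fitting's lemma, applied to the action on the abelianization.
The other comes from Engel's theorem, applied to the center. The fact that the acting group
is a unipotent algebraic group, which was the first step of the original proof, is then a
corollary.
\end{abstract}

\maketitle

\section{Recognizing simply transitive actions}

J.~Milnor \cite{milnor} raised the problem of letting each connected and simply connected
solvable Lie group act simply transitively on some $\R^n$ by affine maps. Y.~Benoist
\cite{benoist} found that this can be impossible, even for a nilpotent group. It becomes
possible, by work of K.~Dekimpe \cite{dekimpe}, when $\R^n$ may be replaced by a connected
and simply connected nilpotent Lie group $N$. The affine maps of $N$ form the group
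$\Aff(N)=N\rtimes\Aut(N)$, where
\[ {}^{(m,\alpha)}n=m\,\alpha(n)\qquad (m,n\in N,\ \alpha\in\Aut(N)), \]
and an action given by a Lie group homomorphism $\rho:G\to\Aff(N)$ is called NIL-affine.

\medskip

For nilpotent $G$, D.~Burde, K.~Dekimpe and S.~Deschamps \cite[Theorem 3.1]{bdd} proved
that such an action is simply transitive exactly when the translational part of $d\rho$ is
bijective and its linear part consists of nilpotent derivations. Following \cite{bd}, they
first show that a simply transitive $\rho(G)$ is unipotent. This uses the splitting of its
algebraic closure into a unipotent radical and a torus, a fixed point theorem for real
algebraic tori, a bound on the dimension of the unipotent radical and the connectedness of
isotropy groups of polynomial actions. Each implication then needs an induction along
subgroups of codimension one in both $G$ and $N$.

J.~Der\'e and M.~Origlia \cite{do1} extended the criterion to solvable $G$, taking the
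nilpotent case as an input. They recently proved a complex version
\cite[Theorem 4.4]{do2}, in which the inductions are avoided by means of the theorem that
orbits of unipotent algebraic groups on affine varieties are closed. That proof still uses
algebraic closures and fixed points of tori.

\medskip

The proof given here needs none of these tools. Apart from the basic facts on orbits and on
the exponential map of $N$, it rests on Fitting's lemma and Engel's theorem. The point is to
work with \emph{transitive} actions. Unlike simple transitivity, transitivity passes to the
quotients of $N$ while $G$ is kept fixed. So we may divide out the commutator subgroup for
one implication and a central subgroup for the other, and consider the stabilizer only at
the very end.

In the next section we treat the linear part of a transitive action. After that we state
and prove the criterion, and we close by recovering the unipotence theorem of \cite{bdd}.

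\section{Transitive nilpotent groups have unipotent linear parts}

From now on $N$ is a connected and simply connected nilpotent Lie group, $G$ is a connected
Lie group and $\rho:G\to\Aff(N)$ is a Lie group homomorphism. The Lie algebras of $G$ and
$N$ are $\lieg$ and $\lien$, and $\lin(g)$ is the component of $\rho(g)$ in
$\Aut(N)\cong\Aut(\lien)$. As in \cite{bdd} we write
\[ d\rho:\lieg\to\lien\rtimes\Der(\lien):X\mapsto(t_X,D_X). \]
Since $G$ is connected, $\lin(G)$ is generated by the automorphisms $e^{D_X}$. Hence, if an
ideal $\liem$ of $\lien$ is invariant under all $D_X$, the closed normal subgroup
$M=\exp(\liem)$ is invariant under $\lin(G)$. We then get a NIL-affine action of $G$ on the
simply connected nilpotent group $N/M$, whose differential is $(t_X,D_X)$ taken modulo
$\liem$.

Our goal in this section is the following result.

\begin{theorem}\label{linear}
If $G$ is nilpotent and acts transitively on $N$, then $D_X$ is nilpotent for every
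$X\in\lieg$.
\end{theorem}

For an endomorphism $A$ of a finite dimensional vector space $W$, let
$E(A)=\bigcup_m\ker A^m$ be its generalized kernel. Fitting's lemma says that
$W=E(A)\oplus A^m(W)$ for large $m$. In particular,
\begin{equation}\label{fitting}
W=E(A)+A^k(W)\qquad\mbox{for all }k\geq1.
\end{equation}
We begin with a standard lemma, which allows us to replace $N$ by its abelianization.

\begin{lemma}\label{abel}
A derivation $D$ of $\lien$ which is nilpotent on $\lien/[\lien,\lien]$ is nilpotent.
\end{lemma}

\begin{proof}
The Leibniz rule $D^m[u,v]=\sum_j\binom mj[D^ju,D^{m-j}v]$ shows that $\lieh=E(D)$ is a
subalgebra. Let $\lien=\lien^1\supseteq\lien^2\supseteq\cdots$ be the lower central series.
By (\ref{fitting}) we have $\lien=\lieh+\lien^2$. If $\lien=\lieh+\lien^i$, then
$\lien^2\subseteq\lieh+\lien^{i+1}$ and so $\lien=\lieh+\lien^{i+1}$. As $\lien$ is
nilpotent, we arrive at $\lien=\lieh$.
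\end{proof}

On the abelianization we use an idea which is familiar for ordinary affine actions. It
underlies the Fitting component of D.~Fried, W.~Goldman and M.~Hirsch \cite{fgh}, and a
version with cocycles appears in \cite[Lemma 2.5]{ayzz}.

\begin{proof}[Proof of Theorem \ref{linear}]
The group $G$ acts transitively, by ordinary affine maps, on the vector space
$V=N/[N,N]\cong\lien/[\lien,\lien]$. As usual, we regard this as a linear action on
$W=V\oplus\R$. The hyperplane $V\times\{1\}$ is then a single orbit, and $X\in\lieg$ acts by
\[ A_X=\begin{pmatrix}\bar D_X&\bar t_X\\0&0\end{pmatrix}, \]
where bars denote reduction modulo $[\lien,\lien]$.

Fix $X$ and put $E=E(A_X)$. Iterating the identity $A_XA_Y=A_{[X,Y]}+A_YA_X$ gives
\[ A_X^mA_Yw=\sum_{j=0}^m\binom mj A_{(\ad X)^jY}\,A_X^{m-j}w\qquad(Y\in\lieg,\ w\in W). \]
As $\ad X$ is nilpotent, all terms vanish when $w\in E$ and $m$ is large. So $E$ is
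invariant under every $A_Y$, and therefore under the connected group $G$.

Since $A_X(W)\subseteq V$, equation (\ref{fitting}) gives $W=E+V$. Thus $E$ meets the orbit
$V\times\{1\}$, and so contains it. This orbit spans $W$, whence $E=W$. It follows that
$A_X$ and its restriction $\bar D_X$ are nilpotent. By Lemma~\ref{abel}, so is $D_X$.
\end{proof}

\section{The criterion on the Lie algebra level}

We keep the notation of the previous section. The theorem of Burde, Dekimpe and Deschamps
reads as follows. Their assumption that $G$ is simply connected is not needed.

\begin{theorem}[{\cite[Theorem 3.1]{bdd}}]\label{main}
Let $G$ and $N$ be connected nilpotent Lie groups, with $N$ simply connected. A Lie group
homomorphism $\rho:G\to\Aff(N)$ defines a simply transitive action on $N$ if and only if
\begin{enumerate}
\item the map $t:\lieg\to\lien:X\mapsto t_X$ is bijective, and
\item $D_X$ is nilpotent for every $X\in\lieg$.
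\end{enumerate}
\end{theorem}

For $N=\R^n$ this is classical, see \cite{fg}, \cite{kim} and \cite{scheuneman}.

\medskip

Let $\mathcal O$ be the orbit of $1\in N$ and let $S\subseteq G$ be its stabilizer. The
point ${}^{\rho(g)}1$ is the first component of $\rho(g)$, so $t$ is the differential of the
orbit map $g\mapsto{}^{\rho(g)}1$ at the identity. As for any smooth action, $\mathcal O$ is
open if and only if $t$ is surjective, in which case $G/S\to\mathcal O$ is a
diffeomorphism, and $S$ is discrete if and only if $t$ is injective.

The remaining step towards Theorem~\ref{main} holds for any connected $G$.

\begin{proposition}\label{transitive}
If $t$ is surjective and every $D_X$ is nilpotent, then $G$ acts transitively on $N$.
\end{proposition}

\begin{proof}
We use induction on $\dim N$, starting from the trivial group. If $\lien\neq0$, its center
is non-zero, and the $D_X$ restrict to a Lie algebra of nilpotent endomorphisms of this
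center. By Engel's theorem, some central line $\liec$ is killed by all $D_X$. Then $\lin(G)$
fixes $C=\exp(\liec)$ pointwise, so that
\begin{equation}\label{commute}
{}^{\rho(g)}(nc)=({}^{\rho(g)}n)\,c\qquad(g\in G,\ n\in N,\ c\in C).
\end{equation}
Both hypotheses pass to the action of $G$ on $N/C$, which is therefore transitive. This
means that the sets $\mathcal Oc$, for $c\in C$, cover $N$. They are orbits by
(\ref{commute}), and they are open because $\mathcal O$ is. So the connected space $N$ is
partitioned into open orbits, and there can be only one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the action is simply transitive, then $\mathcal O=N$ and $S=1$, so $t$ is bijective.
Condition (2) holds by Theorem~\ref{linear}.

Conversely, assume (1) and (2). The action is transitive by Proposition~\ref{transitive},
and $S$ is discrete because $t$ is injective. Hence $G\to G/S\cong N$ is a covering. Since
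$G$ is connected and $N$ is simply connected, $S=1$.
\end{proof}

\begin{remark}\rm
The arguments with open orbits and with the covering are standard; compare
\cite[Theorem 3.1]{do2}, where the differential of the orbit map is assumed to be bijective
for every base point. In Proposition~\ref{transitive} one base point is enough, because
translations by $C$ carry its orbit to all the others.
\end{remark}

\section{Transitive nilpotent groups are algebraic}

The proof of the criterion is now complete. Algebraic groups are needed only to formulate
and deduce the next corollary, in which $\Aff(N)$ has its usual structure of a real
algebraic group, with $N$ unipotent. A simply transitive Lie subgroup of $\Aff(N)$ is
diffeomorphic to $N$, and so connected. The corollary therefore contains
\cite[Theorem 2.1]{bdd}. For $N=\R^n$, see \cite[Theorem 1]{scheuneman} and
\cite[Corollary 7.8]{baues}.

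\begin{corollary}
A connected nilpotent Lie subgroup $G\subseteq\Aff(N)$ which acts transitively on $N$ is a
unipotent algebraic subgroup.
\end{corollary}

\begin{proof}
By Theorem~\ref{linear} and Engel's theorem, all $D_X$ are strictly lower triangular in some
basis of $\lien$. So $G\subseteq N\rtimes U$, where $U$ is the algebraic group of
automorphisms of $\lien$ which are lower unitriangular in this basis. The group
$N\rtimes U$ is unipotent, because $N$ and $U$ are. Its exponential map is therefore an
isomorphism of real algebraic varieties, which maps each Lie subalgebra onto the
corresponding connected Lie subgroup. Hence $G=\exp(\lieg)$ is Zariski closed in
$N\rtimes U$.
\end{proof}

\end{document}
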